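# Spectral Statistics in Chaotic Systems with Two Connected Cells and Locally Broken Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two copies of a chaotic cell joined by a narrow contact have a spectrum of doublets. Scatterers that distinguish the cells destroy the doublets. We calculate the spectral form factor throughout this crossover, on all time scales, for cells from the circular orthogonal and unitary ensembles and for any coupling of finite rank. The result is exact for every cell size and involves no matching or fitting. It is a series of nonnegative terms, each the product of a polynomial in the coupling amplitudes and a distribution of dwell times in one cell. For large cells, these distributions become explicit integrals of dimension at most five, and the series converges geometrically. The known result for symmetric cells is a special case.

## 1. Introduction

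The spectrum of a chaotic system follows random-matrix theory if its phase space is explored long before individual levels can be resolved. A bottleneck between two regions can spoil this condition. If the regions are also copies of one another, the levels pair up. No real double cavity is perfectly symmetric, however, and a single misplaced scatterer can compete with the contact in splitting the pairs.

Dittrich, Koboldt, Mehlig and Schanz [1] proposed a theory of the form factor of such systems. They joined the semiclassical diagonal approximation to a model of the doublet splittings at the Heisenberg time. This gave a one-parameter expression for all times when time-reversal invariance is broken. With time-reversal invariance, a fit was needed. Their treatment of unequal cells was restricted to short times.

The symmetric case can now be regarded as solved. Its even and odd sectors differ by a perturbation of finite rank, and the resulting parametric correlations were obtained in [2, 3, 4]. In particular, Marchetti, Smolyarenko and Simons [4] derived the two-point function for any rank, in both symmetry classes, from a nonlinear σ model.

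These results do not extend to broken symmetry, where contact and scatterers act on the cell index by noncommuting matrices and no sectors remain. The theory of symmetry breaking of Guhr and Weidenmüller [5] starts from independent sectors and so contains no doublets. Work on nearly symmetric quantum dots [6] concerns transport and is semiclassical. We know of no earlier exact result for the form factor in the crossover from doublets to broken symmetry.

Here we obtain such a result for any number of channels and local scatterers, of any strength. It is given by Eqs. (12), (13) and (17) for finite cells, and by Eqs. (20)–(22) for large cells. Apart from the choice of circular ensembles for the cell, the derivation makes no assumption.

We combine scattering quantization [7] with the harmonic analysis of matrix polynomials [8]. The use of Jack polynomials for time-dependent correlations, and their reduction to a few long rows and columns, goes back to Ha and to Lesage, Pasquier and Serban [9]. The identity behind Section 4 is a weighted version of the coherence relation for measures on partitions [10]. The simplest of our dwell-time distributions is the Fourier transform of the S-matrix correlation function of [11]. Higher correlations have been studied as semiclassical series [12].

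Section 2 defines the model. In Section 3 we separate the properties of the cell from those of the coupling, and in Section 4 we evaluate the former. The limit of large cells is taken in Section 5, with estimates deferred to two appendices. Section 6 treats special cases and compares them with [1] and [4]. Section 7 concludes.

## 2. Two cells with a contact and scatterers

Let $U$ be the one-step propagator of an isolated cell, an $N\times N$ matrix from the circular orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble. We put $\theta=\beta/2$ and call the first $M<N$ basis states *ports*. The compound system has the propagator

$$\mathcal U=C\,(U\oplus U),\tag{1}$$

with the same $U$ in both blocks. The fixed unitary matrix $C$ is arbitrary on the $2M$ port states and is the identity elsewhere. We use the same letter for its $2M\times2M$ block.

With the normalization of [1], the form factor is

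$$K_0(t)=\frac1{4N}\big\langle|\mathrm{tr}\,\mathcal U^t|^2\big\rangle,\qquad t=1,2,\dots,\tag{2}$$

and $\tau=t/N$ is the time in units of the Heisenberg time of one cell. If $C$ commutes with the exchange $\sigma_x$ of the cells, a second form factor $K_1$ is defined with $\mathrm{tr}\,\sigma_x\mathcal U^t$ in place of $\mathrm{tr}\,\mathcal U^t$.

Our standard example couples each port to its counterpart in the other cell,

$$C=\bigoplus_{a=1}^M\exp(\mathrm i\alpha_a\sigma_a).\tag{3}$$

For $\sigma_a=\sigma_x$, port $a$ is a channel of the contact, with transmission $\sin^2\alpha_a$. For $\sigma_a=\sigma_z$, it is a scatterer that breaks the symmetry. A phase common to both cells can be absorbed in $U$, so this includes a scatterer in one cell only. We define

$$g_{\rm c}=\sum_{\rm channels}\sin^2\alpha_a,\qquad g_{\rm s}=\sum_{\rm scatterers}\sin^2\alpha_a .\tag{4}$$

The classical exchange rate is $g_{\rm c}/N$. Identifying the symmetry-breaking parameter $\delta^2$ of [1] with $2g_{\rm s}$, the prediction of that work for $\tau\ll1$ reads

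$$K_0\approx\frac{\tau}{2\beta}\big(1+\mathrm e^{-2g_{\rm c}\tau}\big)\big(1+\mathrm e^{-2g_{\rm s}\tau}\big).\tag{5}$$

Sections 3–5 hold for arbitrary $C$.

## 3. Separation of cell and coupling

Split $U$ into its port block $A$, its interior block $D$, and the off-diagonal blocks $B$ (upper) and $B'$ (lower). The scattering matrix of the open cell is

$$S(z)=zA+z^2B(1-zD)^{-1}B'.\tag{6}$$

If $\zeta=z(B'e+D\zeta)$, then $Se=z(Ae+B\zeta)$. Unitarity of $U$ gives $|Se|^2+|\zeta|^2=|z|^2(|e|^2+|\zeta|^2)$. Hence $\|S\|\le|z|$ for $|z|<1$, and $S$ is unitary wherever it is defined on $|z|=1$.

Taking a Schur complement in $\det(1-z\,\mathcal U)$, we obtain

$$-\sum_{t\ge1}\frac{z^t}{t}\,\mathrm{tr}\,\mathcal U^t=2\ln\det(1-zD)+F(S(z)),\tag{7}$$

where

$$F(X)=\ln\det[1-C(X\oplus X)]=\sum_{n\ge1}F_n(X),\qquad F_n=-\frac1n\mathrm{tr}\,[C(X\oplus X)]^n.\tag{8}$$

The coupling enters only through $F$, which we now expand in polynomials adapted to the symmetry of the ensemble.

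A box $(i,j)$ of a partition $\lambda$ has arm length $a=\lambda_i-j$, leg length $l=\lambda'_j-i$ and content $c=j-1-\theta(i-1)$. With products over all boxes,

$$(\nu)_\lambda=\prod(\nu+c),\qquad h_\lambda=\prod(a+\theta l+1),\qquad h'_\lambda=\prod(a+\theta l+\theta).\tag{9}$$

Let $d(\lambda)$ be the number of boxes of content zero, and $c_\lambda$ the product of the other contents. Let $P_\lambda$ be the monic Jack polynomial with parameter $1/\theta$ [13], evaluated on the eigenvalues of its matrix argument. Its value on the $M\times M$ unit matrix is $(M\theta)_\lambda/h'_\lambda$. We write $\phi_\lambda=P_\lambda/P_\lambda(1)$ and $M_*=1+(M-1)\theta$.

Consider holomorphic polynomials on complex $M\times M$ matrices, symmetric ones if $\beta=1$. Let $(f,\tilde f)$ be the average of $f\overline{\tilde f}$ over the $M\times M$ circular ensemble. The group $X\mapsto uXu'$ acts on these polynomials, where $u,u'$ are unitary and $u'=u^T$ if $\beta=1$. We use three standard facts [8], which hold equally with $N$ in place of $M$.

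(i) The polynomials form an orthogonal sum of pairwise inequivalent irreducible spaces $\mathcal P_\lambda$ of degree $|\lambda|$, where $\lambda$ has at most $M$ rows.

(ii) For $\|X\|<1$ and $\|Y\|\le1$, $\det(1-XY^\dagger)^{-\nu}=\sum_\lambda(\nu)_\lambda P_\lambda(XY^\dagger)/h_\lambda$.

(iii) The reproducing kernel of $\mathcal P_\lambda$ for $(\cdot,\cdot)$ is $(M_*)_\lambda P_\lambda(XY^\dagger)/h_\lambda$.

The substitution $U\to(u\oplus1)U(u'\oplus1)$ preserves the ensemble, fixes $D$, and maps $S$ to $uSu'$. By (i) and Schur's lemma, for real $\nu$ and $|z|<1$,

$$\Big\langle|\det(1-zD)|^{-2\nu}f(S)\overline{\tilde f(S)}\Big\rangle=\sum_\lambda G_\lambda(q,\nu)\,(f_\lambda,\tilde f_\lambda).\tag{10}$$

Here $f_\lambda$ is the component of $f$ in $\mathcal P_\lambda$, and $G_\lambda$ is independent of $f$ and $\tilde f$. Invariance under $U\to\mathrm e^{\mathrm i\varphi}U$ shows that different powers of $z$ are uncorrelated, so $G_\lambda$ depends on $z$ only through $q=|z|^2$. For $\lambda\neq\emptyset$ we write

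$$G_\lambda(q,0)=\sum_t\pi_\lambda(t)\,q^t .\tag{11}$$

For a unit vector $\psi\in\mathcal P_\lambda$, $\pi_\lambda(t)$ is the mean square of the coefficient of $z^t$ in $\psi(S(z))$. As $z\to1$, $S$ tends almost surely to a unitary matrix whose law is invariant, and hence circular. Therefore $\sum_t\pi_\lambda(t)=1$. We can read $\pi_\lambda$ as the distribution of the total dwell time of $|\lambda|$ passages through the cell.

The two terms on the right of (7) are uncorrelated, because $F(0)=0$ and the phase of $S$ can be changed at fixed $D$. Taking the mean square of (7) and comparing powers of $q$, we find

$$\boxed{K_0(t)=\frac{t^2}{N}\Big[\pi_0(t)+\frac14\sum_{\lambda\ne\emptyset}w_\lambda\,\pi_\lambda(t)\Big],}\tag{12}$$

where $\pi_0(t)=\langle|\mathrm{tr}\,D^t|^2\rangle/t^2$ and $w_\lambda=(F_\lambda,F_\lambda)\geq0$. By (iii), with $n=|\lambda|$,

$$w_\lambda=\frac{(M_*)_\lambda}{h_\lambda}\Big\langle\overline{F_n(X)}\,F_n(Y)\,P_\lambda(XY^\dagger)\Big\rangle_{X,Y},\tag{13}$$

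where $X$ and $Y$ are independent $M\times M$ circular matrices. Thus $w_\lambda$ is a polynomial in the entries of $C$ and $\bar C$, independent of $N$. Since $|F_n|\le2M/n$ on unitary matrices,

$$\sum_{|\lambda|=n}w_\lambda\le4M^2/n^2.\tag{14}$$

Only partitions with $d(\lambda)\le2$ contribute. To see this, recall that the trace of a power is an alternating sum of hook characters. Restricted to $X\oplus X$, a hook representation of $GL(2M)$ is a sum of tensor products of two hook representations of $GL(M)$. Every constituent $\kappa$ of a product $\rho\otimes\sigma$ obeys Weyl's inequality $\kappa_{i+j-1}\le\rho_i+\sigma_j$. So $F$ consists of matrix elements of representations with $\kappa_3\le2$.

For $\beta=2$, $\mathcal P_\lambda$ is spanned by the matrix elements of the representation $\lambda$, and hence $\lambda_3\le2$. For $\beta=1$, $\mathcal P_\lambda$ has highest weight $2\lambda$, which must occur in $\kappa\otimes\kappa$, and hence $\lambda_5\le2$. The third box of content zero is $(3,3)$ or $(5,3)$, respectively, and is excluded in both cases.

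## 4. Dwell-time distributions

For partitions $\Lambda$ with at most $N$ rows, we define weights $m_N$ and branching coefficients $L$ by

$$m_N(\Lambda)=\frac{c_\Lambda^2}{h_\Lambda h'_\Lambda}\frac{(N\theta)_\Lambda}{(N_*)_\Lambda},\qquad \phi_\Lambda(V\oplus1_{N-M})=\sum_{\lambda\subset\Lambda}L(\Lambda,\lambda)\,\phi_\lambda(V).\tag{15}$$

The Jack branching rule [13] gives $L(\Lambda,\lambda)$ as a finite sum of explicit positive products. Setting $V=1$ shows that $\sum_\lambda L(\Lambda,\lambda)=1$.

Let $V$ be a diagonal unitary $M\times M$ matrix. We evaluate

$$I=\Big\langle\det[1-zU(V\oplus1)]^{-\nu}\;\overline{\det(1-zU)^{-\nu}}\Big\rangle$$

in two ways. First, (ii) and (iii) in dimension $N$ give

$$I=\sum_\Lambda q^{|\Lambda|}\frac{(\nu)_\Lambda^2}{c_\Lambda^2}\,m_N(\Lambda)\,\phi_\Lambda(V\oplus1).$$

Second, $\det[1-zU(V\oplus1)]=\det(1-zD)\det(1-SV)$. Using (10), and then (ii) and (iii) in dimension $M$, we get

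$$I=\sum_\lambda\frac{(\nu)_\lambda^2}{c_\lambda^2}\,m_M(\lambda)\,G_\lambda(q,\nu)\,\phi_\lambda(V).$$

The coefficients of $\phi_\lambda(V)$ must agree:

$$\frac{(\nu)_\lambda^2}{c_\lambda^2}\,m_M(\lambda)\,G_\lambda(q,\nu)=\sum_{\Lambda\supset\lambda}q^{|\Lambda|}\frac{(\nu)_\Lambda^2}{c_\Lambda^2}\,m_N(\Lambda)\,L(\Lambda,\lambda).\tag{16}$$

The coefficient of each power of $q$ is a polynomial in $\nu$, and $(\nu)_\Lambda/c_\Lambda=\nu^{d(\Lambda)}[1+O(\nu)]$. For $\lambda\ne\emptyset$ we compare the terms of order $\nu^{2d(\lambda)}$. For $\lambda=\emptyset$ we compare those of order $\nu^2$, where the left side gives $\langle|\ln\det(1-zD)|^2\rangle$. The result is

$$\pi_\lambda(t)=\frac1{m_M(\lambda)}\sum_{\substack{|\Lambda|=t\\ d(\Lambda)=d(\lambda)}}m_N(\Lambda)L(\Lambda,\lambda),\qquad
\pi_0(t)=\sum_{\substack{|\Lambda|=t\\ d(\Lambda)=1}}m_N(\Lambda)L(\Lambda,\emptyset).\tag{17}$$

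Equations (12), (13) and (17) give the form factor as a finite sum for every $N$, $t$ and $C$.

## 5. Large cells

We now let $N\to\infty$ at fixed $M$, $C$ and $\tau$. Put $r=d/\theta$. A partition with $d(\Lambda)=d$ avoids the box $(r+1,d+1)$, so it lies in its first $r$ rows and first $d$ columns. We scale their lengths as

$$\Lambda_i=N\theta x_i,\qquad\Lambda'_j=Ny_j,\qquad x_1>\dots>x_r>0,\quad1>y_1>\dots>y_d>0 .$$

Then $|\Lambda|/N$ tends to $\tau_{xy}=\theta\sum_ix_i+\sum_jy_j$. Appendix A shows that $m_N$ tends to the measure

$$\mathrm d\mu_d=\frac{\prod_{i<k}(x_i-x_k)^{2\theta}\prod_{j<l}(y_j-y_l)^{2/\theta}}{\prod_{i,j}(x_i+y_j)^2}\prod_{i=1}^r[x_i(1+x_i)]^{\theta-1}\mathrm dx_i\prod_{j=1}^d[y_j(1-y_j)]^{1/\theta-1}\mathrm dy_j.\tag{18}$$

By a theorem of Okounkov and Olshanski [14, Theorem 1.1], $\phi_\Lambda(V\oplus1)$ converges, uniformly for unitary $V$, to

$$\Phi_{xy}(V)=\frac{\prod_j\det[1+y_j(V-1)]}{\prod_i\det[1-x_i(V-1)]^\theta}=\sum_\lambda L_\lambda(x,y)\,\phi_\lambda(V).\tag{19}$$

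The second equality defines the rational functions $L_\lambda(x,y)$, up to the elementary common factor $\Phi_{xy}(0)$. It follows that $L(\Lambda,\lambda)\to L_\lambda(x,y)$.

Appendix B provides an integrable majorant, so the sums (17) converge to integrals. The bound (14), together with $\sum_t\pi_\lambda(t)=1$, allows the limit to be taken term by term in (12). We arrive at our main result,

$$\boxed{K_0(\tau)=\tau^2\Big[p_0(\tau)+\frac14\sum_{1\le d(\lambda)\le2}w_\lambda\,p_\lambda(\tau)\Big],}\tag{20}$$

$$p_0(\tau)=\int\mathrm d\mu_1\,\delta(\tau-\tau_{xy})\,\Phi_{xy}(0),\tag{21}$$

$$p_\lambda(\tau)=\frac1{m_M(\lambda)}\int\mathrm d\mu_{d(\lambda)}\,\delta(\tau-\tau_{xy})\,L_\lambda(x,y).\tag{22}$$

The precise statement is that $N^{-1}\sum_t\chi(t/N)K_0(t)\to\int\chi(\tau)K_0(\tau)\,\mathrm d\tau$ for every continuous $\chi$ of compact support in $[0,\infty)$.

All terms of (20) are nonnegative, so each partial sum is a lower bound. Appendix B also shows that

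$$p_\lambda(\tau)\le b\,n^{k}\Big(1+\frac{\theta}{2\tau}\Big)^{1-n},\qquad n=|\lambda|,\tag{23}$$

with constants $b$ and $k$ depending only on $M$. The series therefore converges geometrically at every time, uniformly in $C$.

For $\beta=2$ the integrals reduce further. Put $\xi_i=x_i/(1+x_i)$ and $\eta_j=y_j/(1-y_j)$. Let $a_i=\lambda_i-i$ and $b_j=\lambda'_j-j$, with $i,j\le d$, be the Frobenius coordinates of $\lambda$. The Cauchy identity and the factorization formula for supersymmetric Schur functions [13, Section I.3] give

$$L_\lambda=P_\lambda(1)\,\Phi_{xy}(0)\,\frac{\det[\xi_k^{a_i}]\det[\eta_l^{b_j}]\prod_{i,j}(\xi_i+\eta_j)}{\prod_{i<k}(\xi_i-\xi_k)\prod_{j<l}(\eta_j-\eta_l)}.$$

The density of $\mu_d$ is $\det[1/(x_i+y_j)]^2$, and $m_M(\lambda)=\det[1/(a_i+b_j+1)]^2$. The Cauchy–Binet formula then yields

$$p_\lambda=\frac{\det[Q_{a_ib_j}]}{\det[1/(a_i+b_j+1)]},\tag{24}$$

where products in the numerator are convolutions in $\tau$, and

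$$Q_{ab}(\tau)=\frac{(M+a)!}{a!\,b!\,(M-1-b)!}\,\frac1\tau\int_0^{\min(1,\tau)}\frac{(\tau-y)^ay^b(1-y)^{M-1-b}}{(1+\tau-y)^{M+1+a}}\,\mathrm dy .$$

The determinants are at most $2\times2$.

## 6. Models

### 6.1 Symmetric cells

Without scatterers, (3) gives $F=\sum_\pm\ln\det(1-X\mathrm e^{\pm\mathrm i\alpha})$, where $\alpha=\mathrm{diag}(\alpha_a)$. The first order in $\nu$ of (ii) shows that only $d(\lambda)=1$ occurs. By (iii),

$$w_\lambda=2m_M(\lambda)\big[1+\mathrm{Re}\,\phi_\lambda(\mathrm e^{2\mathrm i\alpha})\big].$$

The series can now be summed with (19). Since $K_0+K_1$ is the form factor $K_{\rm RMT}$ of one cell, we obtain

$$K_{0/1}(\tau)=\frac{\tau^2}2\int\mathrm d\mu_1\,\delta(\tau-\tau_{xy})\big[1\pm\mathrm{Re}\,\Phi_{xy}(\mathrm e^{2\mathrm i\alpha})\big].\tag{25}$$

This is the time-domain form of the σ-model result of [4], here proved for circular ensembles. For $\beta=2$ and one channel of transmission $T$, it becomes the expression found there,

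$$K_1=\frac\tau4\ln\frac{1+4T\tau(\tau+1)}{1+4T\tau\max(\tau-1,0)},\qquad K_0=\min(\tau,1)-K_1.\tag{26}$$

As $T\to0$ at fixed $T\tau^2$, $K_0-K_1$ tends to $1/(1+4T\tau^2)$. The doublet peak of a weakly transmitting channel thus decays at $\tau\sim T^{-1/2}$. The matching prescription of [1] would place the decay at $\tau\sim T^{-1}$.

### 6.2 One channel and one scatterer

The simplest system with broken symmetry has $M=2$, with a channel at port 1 and a scatterer at port 2. The blocks of the determinant in (8) are simple enough to give

$$\mathrm e^{F}=\prod_{a=1}^2(1-2X_{aa}\cos\alpha_a+X_{aa}^2)-2X_{12}X_{21}\prod_{a=1}^2(X_{aa}-\cos\alpha_a)+X_{12}^2X_{21}^2 .\tag{27}$$

The form factor is therefore symmetric in the strengths of contact and scatterer.

Up to a phase, a $2\times2$ circular matrix is a uniform point on the sphere $S^{\beta+1}$. The space $\mathcal P_{(k+l,k)}$ consists of $(\det X)^k$ times the spherical harmonics of degree $l$. Hence $w_{(k+l,k)}$ is the mean square of the $l$th harmonic of the polynomial $F_{2k+l}$ on this sphere.

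For $\beta=1$, every partition with one or two rows has $d=1$. The whole crossover is then described by the double integrals over $\mu_1$, with

$$\phi_{(k+l,k)}(v_1,v_2)=(v_1v_2)^{k+l/2}\,\mathsf P_l\Big(\frac{v_1+v_2}{2\sqrt{v_1v_2}}\Big)$$

in (19), where $\mathsf P_l$ is the Legendre polynomial.

For $\beta=2$, terms with $d=2$ appear, which have no counterpart in (25). For example, at $\alpha_1=\alpha_2=\pi/2$ we have $F_4=(\det X)^2-\frac12(X_{11}^2+X_{22}^2)^2$. Its mean on $S^3$ is $2/3$, so $w_{(2,2)}=4/9$.

### 6.3 Short times

We return to the general coupling (3). By (23), partitions with $|\lambda|\ge3$ contribute $O(\tau^4)$ to $K_0$. For the others we expand

$$\Phi_{xy}(V)=\exp\sum_{k\ge1}\frac1k\Big[\theta\sum_ix_i^k-\sum_j(-y_j)^k\Big]\mathrm{tr}\,(V-1)^k .$$

Two averages over $\mu_1$ at fixed $\tau_{xy}=\tau$ are needed. The total mass is $K_{\rm RMT}/\tau^2$, where $K_{\rm RMT}=\tau$ for $\beta=2$ and $K_{\rm RMT}=2\tau-2\tau^2+2\tau^3+\dots$ for $\beta=1$. The mean of $\theta\sum x_i^2-y_1^2$ is $(1/\theta-1)\tau^2$ to leading order, by direct integration. To the required order, this gives:

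| | $\tau^2p_0$ | $p_{(1)}$ | $p_\lambda$ for $\lambda=(2),(1,1)$ |
|---|---|---|---|
| $\beta=2$ | $\tau-M\tau^2+\frac12M^2\tau^3$ | $M(1-M\tau)$ | $(M_*)_\lambda\tau$ |
| $\beta=1$ | $2\tau-2(M+1)\tau^2+(M+1)(M+2)\tau^3$ | $(M+1)[1-(M+2)\tau]$ | $4(M_*)_\lambda\tau$ |

The sum $\sum_{|\lambda|=n}(M_*)_\lambda w_\lambda$ is the mean of $|F_n|^2$ over complex Gaussian matrices, symmetric for $\beta=1$, with variance 1 on the diagonal and $\theta$ off it [8]. Put $g=g_{\rm c}+g_{\rm s}$ and $t_{ab}=\mathrm{tr}\,(\mathrm e^{\mathrm i\alpha_a\sigma_a}\mathrm e^{\mathrm i\alpha_b\sigma_b})$. The sum equals $4(M-g)$ for $n=1$, and $\frac\theta2\sum_{a,b}t_{ab}^2+\frac{1-\theta}2\sum_at_{aa}^2$ for $n=2$.

Let $\epsilon_{\rm c}$ and $\epsilon_{\rm s}$ be the sums of $\sin\alpha_a\cos\alpha_a$ over channels and scatterers. Then

$$\tfrac14\sum_{a,b}t_{ab}^2=(M-g)^2+g_{\rm c}^2+g_{\rm s}^2-2\epsilon_{\rm c}^2-2\epsilon_{\rm s}^2 .$$

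Collecting terms, with $J=g_{\rm c}^2+g_{\rm c}g_{\rm s}+g_{\rm s}^2-\epsilon_{\rm c}^2-\epsilon_{\rm s}^2$, we find

$$K_0=\tau-g\tau^2+J\tau^3+O(\tau^4)\qquad(\beta=2),\tag{28}$$

$$K_0=2\tau-2(1+g)\tau^2+2\Big(1+J+2\sum_a\sin^4\alpha_a\Big)\tau^3+O(\tau^4)\qquad(\beta=1).\tag{29}$$

The number $M$ cancels, as it must, since idle ports have no effect.

For $\beta=2$, Eq. (28) agrees with (5) through third order exactly when $\epsilon_{\rm c}=\epsilon_{\rm s}=0$. For symmetric cells with $\beta=1$, the authors of [1] fitted their data to the ansatz $K_0=\frac12K_{\rm RMT}(1+\mathrm e^{-2g_{\rm c}\tau})$. Equation (29) shows that this ansatz is correct through second order and in general fails at the third.

## 7. Conclusion

The form factor of two identical chaotic cells with an arbitrary local coupling separates into weights, which contain the contact and the scatterers, and dwell-time distributions, which are properties of one open cell. We have determined both exactly, with and without time-reversal invariance. This extends the theory of [1], and the exact symmetric solution of [4], to the crossover to broken symmetry on all time scales. The two rates $g_{\rm c}$ and $g_{\rm s}$ fix the form factor through order $\tau^2$, but not beyond.

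Some questions remain open. For broken symmetry we have a convergent series, which we have not summed in closed form. A perturbation spread over the whole cell would require a further limit of infinitely many weak scatterers, which is immediate for the coefficients in (28) and (29) but has not been taken at general times. The application to an individual billiard rests, as usual, on the random-matrix conjecture.

## Appendix A. Asymptotics of the weights

Let $d(\Lambda)=d$, and suppose that $\Lambda$ contains the rectangle $R$ with $r=d/\theta$ rows and $d$ columns. The remaining boxes form the partitions $\rho_i=\Lambda_i-d$ ($i\le r$) and $\kappa_j=\Lambda'_j-r$ ($j\le d$).

The contents to the right of $R$ multiply to $(r\theta)_\rho$. The boxes below $R$ give the same structure after transposition and $\theta\to1/\theta$. Hence

$$\frac{c_\Lambda^2}{h_\Lambda h'_\Lambda}=\frac{c_R^2\,E_{\theta,r}(\rho)\,E_{1/\theta,d}(\kappa)}{\prod_{(i,j)\in R}(e_{ij}+1)(e_{ij}+\theta)},\qquad e_{ij}=\Lambda_i-j+\theta(\Lambda'_j-i),\tag{A.1}$$

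where $E_{\theta,r}(\rho)=(r\theta)_\rho^2/(h_\rho h'_\rho)$. Multiplying row by row, with $l_i=\rho_i+(r-i)\theta$, gives

$$E_{\theta,r}(\rho)=A_r(\theta)\prod_i\frac{\Gamma(l_i+\theta)}{\Gamma(l_i+1)}\prod_{i<k}\frac{(l_i-l_k)\,\Gamma(l_i-l_k+\theta)}{\Gamma(l_i-l_k+1-\theta)},\qquad A_r(\theta)=\prod_{i=1}^r\frac{\Gamma(\theta)}{\Gamma(i\theta)^2}.\tag{A.2}$$

The last factor of $m_N$ in (15) equals 1 for $\beta=2$. For $\beta=1$ it telescopes in each column:

$$\frac{(N\theta)_\Lambda}{(N_*)_\Lambda}=\prod_{j\ge1}\Big(1-\frac{\Lambda'_j}{N+2j-1}\Big)\;\longrightarrow\;\prod_{j\le d}(1-y_j)\prod_{i\le r}(1+x_i)^{-1/2}.\tag{A.3}$$

At every interior point, Stirling's formula now gives $(N\theta)^rN^dm_N(\Lambda)\to$ the density (18), times the constant $\theta^{-rd}c_R^2A_r(\theta)A_d(1/\theta)$.

This constant is 1. For $\beta=2$, this follows from $|c_R|=\prod_{i\le d}\Gamma(i)^2$. For $\beta=1$, it follows from

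$$|c_R|=2^{-d(2d-1)}\prod_{i\le2d}\Gamma(i),\qquad A_{2d}(\tfrac12)=2^{2d(d-1)}\prod_{j\le d}\Gamma(2j-1)^{-2},\qquad A_d(2)=\prod_{j\le d}\Gamma(2j)^{-2},$$

where the middle identity uses the duplication formula.

## Appendix B. Uniform bounds

**The weights.** For $\Lambda\supset R$, use the variables $x_i=(\rho_i+1)/N\theta$ and $y_j=(\kappa_j+1)/N$. They differ from those of Section 5 by $O(1/N)$. Group them into $d$ blocks, the $k$th containing $y_k$ and the $x_i$ with $(k-1)/\theta<i\le k/\theta$. Let $s_k$ be the sum of the variables in block $k$, so that $s_1\ge\dots\ge s_d\ge1/N$.

The factor (A.3) is at most 1. In (A.2), bound each difference by a constant times the larger of its two variables. For two blocks $k<l$, the numerator of (A.1) then contributes $y_k^{2/\theta}\prod_{i\in k}x_i^2$, while its denominator contributes at least as much, up to a constant. Consequently

$$m_N(\Lambda)\le\mathrm{const}\cdot N^{-r-d}\prod_{k=1}^dB_k,\tag{B.1}$$

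where $B_k$ is the following function of the variables of block $k$:

$$B=\frac1{(x+y)^2}\quad(\beta=2),\qquad B=\frac{y\sqrt{x_1/x_2}}{(x_1+y)^2(x_2+y)^2}\quad(\beta=1).$$

In the same way, the density of $\mu_d$ is at most $\prod_kB_k$. The function $B$ is integrable on the unit simplex and homogeneous, with degree equal to minus the number of its variables. So $s^\varepsilon B$ is integrable on bounded sets for every $\varepsilon>0$.

**The branching coefficients.** We use the following properties of the shifted Jack polynomials $P^*_\lambda$ [15].

- The coefficient of $(h'_\lambda/h_\lambda)P_\lambda(u)$ in $\phi_\Lambda(1+u)$, in $N$ variables, is $P^*_\lambda(\Lambda)/(N\theta)_\lambda$.
- $P_\lambda^*(\Lambda)\ge0$, it vanishes unless $\Lambda\supset\lambda$, and $P^*_\lambda(\lambda)=h_\lambda$.
- $P^*_\lambda$ is symmetric in the variables $\Lambda_i-\theta i$ and has degree $n=|\lambda|$.

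Apply the first property to both sides of the branching relation (15). On the right, keep only the term indexed by $\lambda$, all others being nonnegative. This gives $L(\Lambda,\lambda)\le\mathrm{const}\cdot N^{-n}P^*_\lambda(\Lambda)$.

By the third property, $P^*_\lambda$ is a polynomial of weighted degree $n$ in the content sums $\sum c^{k-1}$, which are given weight $k$. Uniformly for $|\Lambda|\le N\tau_0$, these sums equal

$$\frac{(N\theta)^k}{k}\Big[\sum_ix_i^k-\frac1\theta\sum_j(-y_j)^k+O(1/N)\Big].$$

Thus $N^{-n}P^*_\lambda(\Lambda)=\Pi(x,y)+O(1/N)$ for a polynomial $\Pi$. A partition confined to $r-1/\theta$ rows and $d-1$ columns cannot contain $\lambda$. Hence $\Pi$ vanishes when the last block does. Since $s_d\ge1/N$,

$$L(\Lambda,\lambda)\le\mathrm{const}\cdot s_d\le\mathrm{const}\prod_ks_k^{1/d}.\tag{B.2}$$

**Convergence of the sums.** Equations (B.1) and (B.2) give the integrable majorant $\prod_ks_k^{1/d}B_k$ for the sum in (17). It varies by at most a bounded factor across a lattice cell, so dominated convergence applies. For $\pi_0$ we use $L\le1$, and the prefactor $\tau^2\le\mathrm{const}\cdot s_1^2$ takes the place of (B.2).

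Partitions not containing $R$ occur only for $\beta=1$, and lack at most $d$ boxes of its last row. Adding these boxes changes a bounded number of factors in $c_\Lambda^2/(h_\Lambda h'_\Lambda)$, each by a bounded ratio. The completed partitions have $\rho_r=\kappa_d=0$. Their contribution is thus bounded by the integral of the majorant over a strip of width $O(1/N)$, which tends to zero.

**Proof of (23).** Let $\tau_{xy}\le\tau$ and $v=1+\theta/2\tau$. For unitary $X$, the function $\Phi_{xy}(vX)$ is bounded by a constant depending only on $M$. Its first derivatives in $x$ and $y$ are bounded by a constant times $v$.

By (iii), $(\phi_\lambda,\phi_\lambda)=1/\dim\mathcal P_\lambda$. The Cauchy–Schwarz inequality therefore bounds the derivatives of $L_\lambda(x,y)$ by $\mathrm{const}\cdot v^{1-n}\sqrt{\dim\mathcal P_\lambda}$. By (B.2), $L_\lambda$ vanishes with the last block, so

$$L_\lambda(x,y)\le\mathrm{const}\cdot v^{1-n}\sqrt{\dim\mathcal P_\lambda}\;\prod_ks_k^{1/d},$$

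with a constant independent of $\lambda$ and $\tau$. The integral of $\delta(\tau-\tau_{xy})\prod_ks_k^{1/d}B_k$ is finite and, by homogeneity, independent of $\tau$.

Finally, $\dim\mathcal P_\lambda\le(n+1)^{M^2}$. Equations (A.1)–(A.3) with $N=M$, after completing $R$ if necessary, bound $1/m_M(\lambda)$ by a constant times a fixed power of $n$. Inserting these estimates in (22) proves (23).
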